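# A short proof that the free group is not CM-trivial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pillay's theorem that the theory of nonabelian free groups is not CM-trivial. The proof takes about a page. Apart from stability, which the statement presupposes, it uses only that centralizers of nontrivial elements are infinite and abelian. An independent supplement gives a short proof of the stronger known result that the theory is $n$-ample for every $n$.

## 1. Introduction

Let $T_{fg}$ be the common theory of the nonabelian free groups. It is stable, as is the theory of every torsion-free hyperbolic group (Sela [Se13]).

We work in a monster model of a stable theory, with imaginaries. Thus $\operatorname{acl}$ means $\operatorname{acl}^{eq}$, $\operatorname{Cb}$ is the canonical base of a strong type, $\perp$ is forking independence, and $\ulcorner X\urcorner$ is the canonical parameter of a definable set $X$.

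The theory is **CM-trivial** [Hr93, Pi95] if, for all algebraically closed sets $A\subseteq B$ and all tuples $c$,
$$
\operatorname{acl}(A,c)\cap B=A\quad\Longrightarrow\quad \operatorname{Cb}(c/A)\subseteq\operatorname{acl}(\operatorname{Cb}(c/B)).
$$

### Previous results

The main theorem of Pillay's paper [Pi08, Proposition 3.9] is that $T_{fg}$ is not CM-trivial, or equivalently is 2-ample. The known proofs need structural results on definable sets in addition to stability.

- Pillay uses a dichotomy announced by Bestvina and Feighn: every definable subset of a free group is negligible or has negligible complement.
- Ould Houcine and Tent [OT12] prove $n$-ampleness for all $n$, for every nonabelian torsion-free hyperbolic group. They use Sela's classification of imaginaries [SeIX] and JSJ decompositions.
- Sklinos found simpler witnesses [Sk12], and then a proof by pseudo-Anosov homeomorphisms [Sk15]. This is the simplest earlier proof I know. It still rests on [SeIX], followed by normal-form computations for each basic sort of imaginary.

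For general groups, Pillay [Pi95] proved that CM-trivial groups of finite Morley rank are nilpotent-by-finite. Wagner [Wa98] extended this to stable groups that are soluble or have enough regular types. See also [BMW12].

### What is new

**Theorem 1.** *Let $G$ be a nonabelian $\emptyset$-definable group in the monster model of a stable theory $T$. Suppose that the centralizer $C(u)$ of every $u\ne1$ is infinite and abelian. Then $T$ is not CM-trivial.*

**Corollary.** *$T_{fg}$ is not CM-trivial. Neither is the theory of any nonabelian torsion-free hyperbolic group.*

Indeed, these groups are nonabelian and torsion-free, and their nontrivial elements have abelian centralizers. These properties are first-order axiomatizable, so they hold in the monster model. Moreover $C(u)\supseteq\langle u\rangle$ is infinite.

To my knowledge, Theorem 1 is new in this generality, and so is its proof. We keep Pillay's configuration of a point $c$, a line $\ell$ and a plane $P$ in $G\times G$ [Pi95, Pi08]. The hard step in his proof is to compute
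$$
\operatorname{acl}(P,c)\cap\operatorname{acl}(P,\ell),
$$
and the later proofs compute similar intersections. **We do not compute it.** We take it as the set $A$, so the hypothesis in the definition of CM-triviality holds automatically. Whatever $A$ is, $\operatorname{Cb}(c/A)$ still determines $P$, because two planes meet in at most a line and two lines meet in at most a point.

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, shows that $n$-ampleness of $T_{fg}$ can also be proved without classifying imaginaries.

## 2. A standard fact about generics

We use textbook facts on forking, canonical bases and generic types [Pi96, Chapter 1]. We write $t^g=g^{-1}tg$. The following lemma is also standard, and we include the proof.

**Lemma 2.** *Let $K$ be an $\emptyset$-definable group and $D$ an infinite $E$-definable subgroup. Let $g$ be generic in $K$ over $E$, and put $d=\ulcorner gD\urcorner$. Then $g\perp_d E$ and $g\notin\operatorname{acl}(E,d)$. The same holds for the right coset $Dg$.*

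*Proof.* Take $t$ in the connected component $D^0$, generic in $D$ over $E,g$. Then $g$ is generic over $E,t$. Since $t\in K^0$, and translation by $K^0$ fixes each generic type of $K$, we have $gt\equiv_E g$. As $gtD=gD$, it follows that $gt\equiv_{E,d}g$.

Now $gt$ is generic in the coset $gD$ over $E,d$, so $g$ is too. The global generic types of $gD$ are nonalgebraic. They do not fork over $d$, since they form a bounded set invariant under automorphisms fixing $d$. Right cosets are symmetric. ∎

## 3. Proof of Theorem 1

Call a coset $gC(u)$ with $u\neq1$ a **line** of $G$. We need three observations.

**(a)** *Two distinct lines have at most one common point.*

If $1\ne t\in C(u)$, then $C(t)=C(u)$, because both groups are abelian. So a line containing two distinct points $z,z'$ equals $zC(z^{-1}z')$.

**(b)** *If $(a,b)\ne(a',b')$, then $\{z: azb=a'zb'\}$ is contained in a line.*

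If $b=b'$, the set is empty. Otherwise the equation reads $z(bb'^{-1})z^{-1}=a^{-1}a'$, and its solutions lie in one left coset of $C(bb'^{-1})$.

**(c)** *There are infinitely many distinct centralizers.*

Since $G$ is nonabelian, some line does not contain $1$. By (a), it meets each $C(v)$ with $v\ne 1$ in at most one point. So its infinitely many points have distinct centralizers.

**The configuration.** By (c) and saturation, choose $u\neq1$ such that $C=C(u)$ satisfies $\ulcorner C\urcorner\notin\operatorname{acl}(\emptyset)$. Let $b,x,y$ be independent generics of $G$ over $u$. Then $(b,x,y)\perp u$, so
$$
\ulcorner C\urcorner\notin\operatorname{acl}(b,x,y).\tag{1}
$$
Put $c=(x,y)$ and $a=yb^{-1}x^{-1}$, so that $y=axb$. Consider the subgroup $D=\{(t,t^b):t\in C\}$ of $G\times G$ and its coset
$$
cD=\{(z,azb):z\in xC\}.
$$
This coset lies in the "plane" $\{(z,w):w=azb\}$. Define
$$
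\ell=\ulcorner cD\urcorner,\qquad B=\operatorname{acl}(b,\ell),\qquad A=B\cap\operatorname{acl}(b,x,y).
$$
Since $\operatorname{acl}(A,c)\subseteq\operatorname{acl}(b,x,y)$, we have
$$
\operatorname{acl}(A,c)\cap B=A.\tag{2}
$$
The line $xC$ is the first projection of $cD$, so it is $B$-definable. Also $a=wb^{-1}z^{-1}$ for every $(z,w)\in cD$, so $a\in B$. Hence $a,b\in A$.

**Step 1: $\operatorname{Cb}(c/B)\subseteq\operatorname{acl}(\ell)$ and $x\notin B$.**

The point $c$ is generic in $G\times G$ over $u,b$. Lemma 2 gives $c\perp_\ell B$ and $c\notin B$. Since $c=(x,axb)$, it follows that $x\notin B$.

**Step 2: $b\notin\operatorname{acl}(\ell)$.**

As $C$ is abelian, $t^{sb}=t^b$ for all $s,t\in C$. So $D$ depends only on $C$ and $Cb$, and $\ell$ is definable over $u,x,y,\ulcorner Cb\urcorner$. But $b$ is generic over $u,x,y$. By Lemma 2, it is not algebraic over $u,x,y,\ulcorner Cb\urcorner$.

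**Step 3: $b\in\operatorname{Cb}(c/A)$.**

Let $\mathfrak p(z,w)$ be the global nonforking extension of $\operatorname{tp}(c/A)$. We claim that $\mathfrak p$ contains no formula "$z\in L$" with $L$ a line.

Suppose it does. Since $x\notin A$, the restriction of $\mathfrak p$ to $z$ is nonalgebraic, so by (a) there is only one such $L$. Every automorphism fixing $A$ fixes $\mathfrak p$, and therefore preserves $L$. So $L$ is $A$-definable, and hence $x\in L$. There are two cases.

- If $L=xC$, then $C=L^{-1}L$ is $A$-definable, contradicting (1).
- If $L\ne xC$, then $L\cap xC=\{x\}$ by (a). Both lines are $B$-definable, so $x\in B$, contradicting Step 1.

This proves the claim.

Now let $\sigma$ be any automorphism fixing $\mathfrak p$. The type $\mathfrak p$ contains "$w=azb$", so it also contains "$w=\sigma(a)z\sigma(b)$". By (b) and the claim, $(\sigma(a),\sigma(b))=(a,b)$. Thus $b\in\operatorname{Cb}(c/A)$.

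By Steps 1–3, $b$ lies in $\operatorname{Cb}(c/A)$ but not in $\operatorname{acl}(\operatorname{Cb}(c/B))$. Together with (2), this shows that $T$ is not CM-trivial. ∎

**Remark.** The exact formulation in [Pi08, Definition 3.7] is witnessed by $\alpha=\operatorname{Cb}(c/A)$, $\beta=\operatorname{Cb}(c/B)$ and $c$. Indeed $\alpha=\operatorname{Cb}(c/\alpha)$, $\beta=\operatorname{Cb}(c/\alpha,\beta)$ and $\alpha\not\subseteq\operatorname{acl}(\beta)$. Finally, (2) and $c\perp_\alpha A$ give
$$
\operatorname{acl}(\alpha,\beta)\cap\operatorname{acl}(\alpha,c)\subseteq A\cap\operatorname{acl}(\alpha,c)=\operatorname{acl}(\alpha).
$$

## 4. Supplement: $n$-ampleness for all $n$

A stable theory is **$n$-ample**, in Evans's form [Ev03] of Pillay's definition, if after possibly naming parameters there are $a_0,\dots,a_n$ such that:

1. $a_0\not\perp a_n$;
2. $a_{<i}\perp_{a_i}a_{>i}$ for $0<i<n$;
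3. $\operatorname{acl}(a_{<i},a_i)\cap\operatorname{acl}(a_{<i},a_{i+1})=\operatorname{acl}(a_{<i})$ for $0\le i<n$.

Let $F$ be free on $e_1,e_2,\dots$, let $F_m=\langle e_1,\dots,e_m\rangle$, and let $G\succ F$ be the monster model.

**Theorem 3.** *Let $n\geq 1$ and let $x_0,\dots,x_n$ be distinct members of a basis of $F$. Then the elements $a_i=x_0x_1^2\cdots x_i^2$ witness that $T_{fg}$ is $n$-ample, without parameters.*

The sequence is modelled on that of Sklinos [Sk12, Sk15], with squares in place of commutators. Besides stability, we now use the solution of Tarski's problem [Se06, KM06]: $F_m\prec F_{m'}$ for $2\le m\le m'$. It implies that $F_m\prec F$ for $m\ge2$. The same then holds for every image of $F_m$ under an automorphism of $F$.

We first recall an argument of Poizat, recorded in [Pi08]. Let $m\geq 2$, and let $X$ be an $F_m$-definable generic set. Finitely many translates $gX$ with $g\in F_m$ cover the group, so $g^{-1}e_{m+1}\in X$ for some $g\in F_m$. An automorphism fixing $F_m$ sends $g^{-1}e_{m+1}$ to $e_{m+1}$, so $e_{m+1}\in X$.

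Hence $\operatorname{tp}(e_{m+1}/F_m)$ is the only generic type over $F_m$. So $G$ is connected and has a unique generic type over every set. Applying automorphisms, distinct members of any basis of $F$ are independent generics.

The next lemma is known, by arguments using the structure of definable sets or imaginaries [Pi08, KM13, PPST14]. We give a direct proof by the classical Hurwitz braid moves.

**Lemma 4.** *A nontrivial definable normal subgroup $H$ of $F$ equals $F$.*

*Proof.* Take $1\neq h\in H$. Choose $m$ so that $h$ and the parameters of $H$ lie in $F_{m-2}$, and put $a=e_{m-1}$, $b=e_m$. Let $S$ be the definable set of triples $(\alpha,z,\beta)\in F^3$ such that $\alpha$ is conjugate to $a$, $\beta$ is conjugate to $b$, and
$$
\alpha\,h^z\beta=ahb.
$$
Let $X$ be the set of their middle coordinates.

*Claim 1: $\langle a,b\rangle\subseteq XH$.*

Let $(\alpha,z,\beta)\in S$, $r=(\alpha h^z)^{\pm1}$ and $s=(h^z\beta)^{\pm1}$. Then $(\alpha^r,zr,\beta)$ and $(\alpha,zs,\beta^s)$ are in $S$. Modulo $H$, these triples are $(\alpha,z\alpha^{\pm1},\beta)$ and $(\alpha,z\beta^{\pm1},\beta)$. Start from $(a,1,b)$ and iterate.

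*Claim 2: $X\subseteq F_m$.*

Let $(\alpha,z,\beta)\in S$ and $L=\langle\alpha,h^z,\beta\rangle$. Each of these three generators is conjugate into the free factor $F_m$. By the Kurosh subgroup theorem [Ser80, I.5.5], we can write $L=L_0*L_1$, where $L_0=L\cap F_m$ and each generator is conjugate *in $L$* into $L_0$ or $L_1$.

The retraction $L\to L_0$ killing $L_1$ fixes $\alpha h^z\beta=ahb$. It sends each generator to a conjugate of itself or to $1$. If it killed a generator, then $ahb$ would lie in the normal closure in $F$ of two of $a,h,b$. This is impossible, because $a,h,b$ are nontrivial words in disjoint sets of letters.

So all three generators are conjugate in $L$ into $L_0$, which forces $L_1=1$. Thus $h^z\in F_m$. Free factors are malnormal, so $z\in F_m$. This proves Claim 2.

The global generic type does not fork over the model $\langle a,b\rangle$, so it is finitely satisfiable there. By Claim 1, it cannot contain the complement of $XH$. Thus the $F_m$-definable set $XH$ is generic, and contains $e_{m+1}$.

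By Claim 2, $e_{m+1}\in gH$ for some $g\in F_m$. So $gH$ is generic and $H$ has finite index. By connectedness, $H=F$. ∎

The next lemma takes the place of the classification of imaginaries. It is a stabilizer argument of the kind familiar from [HP87].

**Lemma 5.** *Let $M=F_m$ with $m\geq2$, and let $f$ be an $M$-definable function from $G$ to a sort of $G^{eq}$. Let $h\ne1$, and suppose that $f(xh^g)=f(x)$, where $x,g$ are independent generics over $M,h$. Then $f(x)\in\operatorname{acl}(M)$.*

*Proof.* Put
$$
H=\{k\in G:\ f(yk^v)=f(y)\text{ for }(y,v)\text{ generic in }G^2\text{ over }M,k\}.
$$
The generic type of $G^2$ is unique and $\emptyset$-definable, so $H$ is $M$-definable.

If $(y,v)$ is generic over $M,k,k'$, then so are $(yk^v,v)$, $(y(k^{-1})^v,v)$ and $(y,k'v)$. These three substitutions show that $H$ is closed under products, inverses and conjugation, respectively. As $h\in H$, Lemma 4 and $F\prec G$ give $H=G$.

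Take $k$ generic over $M,x,g$. Then $(x,g)$ is generic over $M,k$, so $x'=xk^g$ satisfies $f(x')=f(x)$. Also $x'\perp_M x$. Hence $f(x)\in\operatorname{acl}(M,x)\cap\operatorname{acl}(M,x')=\operatorname{acl}(M)$. ∎

**Lemma 6.** *Let $M=F_m$ with $m\ge2$, and put $x=e_{m+1}$, $y=e_{m+2}$. If $w=xy^2$ or $w=x^2y^2$, then*
$$
\operatorname{acl}(M,x)\cap\operatorname{acl}(M,w)=\operatorname{acl}(M).
$$

*Proof.* Let $d$ lie in the intersection. Since $\langle M,x\rangle$ is a model, $d$ is the class of a tuple of words in $M$ and $x$. So $d=f(x)$ for an $M$-definable function $f$.

We find an automorphism $\sigma$ of $F$ fixing $M$ and $d$, with $\sigma(x)=xu^k$, where $k\ge1$ and $(x,u)$ is a basis of $\langle x,y\rangle$. The automorphisms below fix every $e_j$ other than $x$ and $y$.

- Suppose $w=xy^2$. Then $(w,y)$ is a basis of $\langle x,y\rangle$. Let $\sigma$ fix $w$ and invert $y$. Since $\langle M,w\rangle$ is a model, $d$ is definable over $M,w$, so $\sigma$ fixes $d$. We have $\sigma(x)=xy^4$, so take $u=y$.
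- Suppose $w=x^2y^2$. Put $u=xy$, so that $w=xux^{-1}u$. The automorphism $\tau:x\mapsto xu,\ u\mapsto u$ fixes $w$. (It is the Dehn twist of the punctured Klein bottle.) Since $d\in\operatorname{acl}(M,w)$, some power $\sigma=\tau^k$ with $k\geq 1$ fixes $d$.

In both cases $f(xu^k)=f(x)$. By uniqueness of the generic type, this holds for every pair $(x,u)$ of independent generics over $M$. If $x,v,g$ are independent generics over $M$, then $(x,v^g)$ is such a pair. Lemma 5 with $h=v^k$ gives $d\in\operatorname{acl}(M)$. ∎

*Proof of Theorem 3.* We may assume $x_i=e_{i+3}$.

*Condition 1.* If $a_0\perp a_n$, then $a_0$ is generic over $a_n$. So $a_0^{-1}a_n=x_1^2\cdots x_n^2$ is generic, and has the same type as $e_1$. But $e_1$ is not a product of $n$ squares, as the abelianization of $F$ shows.

*Condition 2.* The tuple $x_{>i}$ is independent from $a_{\le i}$, and $a_{>i}$ is definable over $a_i,x_{>i}$. Hence $a_{<i}\perp_{a_i}a_{>i}$.

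*Condition 3.* Put $M=F_{i+2}$, $x=x_i$ and $y=x_{i+1}$, so that $a_{<i}\subseteq M$. The pair $(a_i,a_{i+1})$ equals $(x,xy^2)$ if $i=0$, and $(a_{i-1}x^2,\,a_{i-1}x^2y^2)$ otherwise. By Lemma 6, the intersection in condition 3 lies in $\operatorname{acl}(M)\cap\operatorname{acl}(a_{<i},x)$. This set equals $\operatorname{acl}(a_{<i})$, because $x\perp M$. ∎

**Remark.** Lemma 5 also recovers Pillay's intermediate result [Pi08, Proposition 3.3]. After permuting the basis, it concerns $x=e_3$, $g=e_4$ and $l=\ulcorner xC(e_1)^g\urcorner$. It states that $x\not\perp_{e_1}l$ and
$$
\operatorname{acl}(e_1,x)\cap\operatorname{acl}(e_1,l)=\operatorname{acl}(e_1).
$$
The forking holds because $x$ is generic over $e_1$ and $l$ codes a nongeneric set containing $x$.

Write an element of the intersection as $f(x)$, with $f$ definable over $F_2$. The automorphism $x\mapsto xe_1^g$, fixing the other generators, fixes $l$. Some positive power of it therefore fixes $f(x)$, so $f(x(e_1^k)^g)=f(x)$ for some $k\ge1$. By Lemma 5, $f(x)\in\operatorname{acl}(F_2)\cap\operatorname{acl}(e_1,x)=\operatorname{acl}(e_1)$.
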